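\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
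\DeclareMathOperator{\supp}{supp}

\title[Trajectories in prescribed directions]
{Bounded and equidistributed trajectories in prescribed directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an irreducible lattice in a semisimple Lie group $G$. Given
any countable set of directions in a maximal split torus, we show that the
points of $G/\Gamma$ whose trajectories are bounded in these directions and
equidistributed in all the others form a set of full Hausdorff dimension.
Similarly, for any countable set of weights, the matrices which are badly
approximable for precisely these weights form a set of full dimension. We
also treat partially hyperbolic flows which need not commute or be
diagonalizable.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite center and no
compact factors, $\g$ its Lie algebra, $\Gamma$ an irreducible lattice in
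$G$, and $m_X$ the invariant probability measure on $X=G/\Gamma$. By a
{\sl ray\/} we mean a semigroup
$$F^+=\{g_t=\exp(tv):t\ge0\},\qquad v\in\g,$$
such that $\Ad(g_1)$ has an eigenvalue off the unit circle. As in
\cite{KW}, we write $E(F^+,\infty)$ for the set of $x\in X$ such that $F^+x$
is bounded, and $E(F^+,Z)$ for the set of $x$ such that $\overline{F^+x}$ is
disjoint from a given $Z\subset X$. At the other extreme is the set
$\Eq(F^+)$ of points with {\sl equidistributed\/} trajectories, those for
which
$$\frac1T\int_0^Tf(g_tx)\,dt\longrightarrow m_X(f)
\quad\text{for all }f\in C_c(X).$$
Almost every point belongs to $\Eq(F^+)$. Margulis \cite{Ma} conjectured
that exceptional points are nevertheless plentiful. Call a set {\sl thick\/}
if it has full Hausdorff dimension in every nonempty open set. Kleinbock and
Margulis \cite{KM1} proved that $E(F^+,\infty)$ is thick. Kleinbock and Weiss
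\cite{KW} proved the same for $E(F^+,\infty)\cap E(F^+,Z)$ with $Z$
countable, by means of a Schmidt game adapted to $F^+$. (Finite sets count as
countable.)

The paper \cite{KW} closes with the problem of comparing {\it different\/}
flows, which comes from Diophantine approximation. A {\sl weight\/} is a pair
$(\vr,\vs)\in\R^m\times\R^n$ with positive coordinates and
$\sum r_i=\sum s_j=1$. The set $\Bad(\vr,\vs)$ consists of the real
$m\times n$ matrices $Y$, with rows $Y_i$, for which
$$\inf_{\mathbf p\in\Z^m,\ \mathbf q\in\Z^n\smallsetminus\{0\}}\
\max_i|Y_i\mathbf q-p_i|^{1/r_i}\cdot\max_j|q_j|^{1/s_j}>0.$$
Put $d=m+n$ and
\begin{equation}\label{eq:weights}
g_t^{(\vr,\vs)}=\diag(e^{r_1t},\dots,e^{r_mt},e^{-s_1t},\dots,e^{-s_nt}),
\quad u_Y=\begin{pmatrix}I_m&Y\\0&I_n\end{pmatrix}.
\end{equation}
By \cite{Da,K}, $Y\in\Bad(\vr,\vs)$ exactly when
$\{g_t^{(\vr,\vs)}u_Y\Z^d:t\ge0\}$ is bounded in $\SL_d(\R)/\SL_d(\Z)$.
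Schmidt's conjecture that such sets intersect was proved in the plane by
Badziahin, Pollington and Velani \cite{BPV}, and was extended in
\cite{An,Be,BNY}. Recently Wu showed that $\Bad(\vr,\vs)$ is always
hyperplane absolute winning \cite{Wu1}, and that so is $E(F^+,\infty)$ for
every $\Ad$-diagonalizable flow \cite{Wu2}, as conjectured in \cite{AGK}.
Countable intersections of these sets are therefore thick.

Thus exceptional behavior in some directions does not exclude exceptional
behavior in others. One also wants to know that it does not {\it force\/} it.
The model is a theorem of Schmidt \cite{Sc}, which followed work of Cassels
\cite{Ca}: if the integer bases are divided into two classes, with
multiplicatively dependent bases in the same class, then some numbers are
normal to all bases of the first class and to none of the second. Pollington
\cite{Po} showed that these numbers form a set of full dimension. A statement
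of this kind does not follow from winning properties, since the complement of
a winning set is not winning.

For homogeneous spaces the known results concern two flows. Bergelson,
Einsiedler and Tseng \cite{BET} used measure rigidity to show that, for two
elements of a Cartan action on certain compact higher rank quotients, the
points with one orbit dense and the other nondense form a set of full
dimension. See \cite{ST,LM} for variants involving toral maps. Kleinbock and
Wu \cite{KWu} obtained full dimension in $\SL_3(\R)/\SL_3(\Z)$ for the points
which are bounded under one regular diagonal flow and dense under another.
We prove an analogue of the full Schmidt--Pollington theorem.

\begin{thm}\label{thm:A}
Let $A$ be a maximal $\R$-split torus of $G$, $\cD$ a countable set of rays
in $A$, and $Z$ a countable subset of $X$. Then the set
$$\bigcap_{F^+\in\cD}\big(E(F^+,\infty)\cap E(F^+,Z)\big)\ \cap
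\bigcap_{F^+\subset A,\ F^+\notin\cD}\Eq(F^+)$$
is thick.
\end{thm}

The second intersection is over {\it all\/} the remaining rays of $A$. The
set $\cD$ may be dense and may contain singular directions. The Diophantine
counterpart concerns a null subset of the space of lattices, and needs an
additional argument.

\begin{thm}\label{thm:B}
For any $m,n$ and any countable set $\cD$ of weights, the set of $m\times n$
matrices $Y$ such that
$$\{(\vr,\vs):Y\in\Bad(\vr,\vs)\}=\cD$$
is thick. It remains thick if one also requires
$\{g_t^{(\vr,\vs)}u_Y\Z^d:t\ge0\}$ to be equidistributed for every weight
$(\vr,\vs)\notin\cD$.
\end{thm}

When only finitely many trajectories are to be bounded, the flows need not
commute or be diagonalizable. Distances in $G$ refer to a right-invariant
Riemannian metric.

\begin{thm}\label{thm:C}
Let $F_1^+,\dots,F_k^+$ be rays in $G$, and let $\cD'$ be a countable set of
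rays, none of which lies in a bounded neighborhood of one of the $F_i^+$.
Then for any countable $Z\subset X$ the set
$$\bigcap_{i=1}^k\big(E(F_i^+,\infty)\cap E(F_i^+,Z)\big)\ \cap
\bigcap_{F^+\in\cD'}\Eq(F^+)$$
is thick.
\end{thm}

For noncompact $X$ the hypothesis is necessary: if it fails, the set is
empty.

\smallskip

The three theorems follow from one general statement,
Theorem~\ref{thm:general}. We construct a random point through smaller and
smaller unipotent displacements. A variance estimate shows that an event of
small measure can become hard to avoid only after an earlier event of much
smaller measure has occurred. This gives a hierarchy of events, all of which
we avoid with the help of a potential function. Such potentials come from the
theory of Cantor winning sets \cite{BHNS}, which is combined with
quantitative nondivergence in \cite{BNY,Wu2}; here mixing takes the place of
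nondivergence. We then show that a correlation between our choices and any
other trajectory is itself an event of small measure, to which the same
hierarchy applies.

That last event depends on many trajectories at once, and the known rates of
multiple mixing deteriorate with their number. The countable case rests on
the following observation. Elements of $A$ at which a root takes the same
value differ by elements centralizing the copy of $\SL_2$ attached to that
root. Hence a single bound on matrix coefficients of $\SL_2$ serves for any
number of trajectories.

In \S\ref{sec:mixing} we collect the mixing estimates, and in
\S\ref{sec:general} we state the general theorem. It is proved in
\S\S\ref{sec:rare}--\ref{sec:equi}, and its hypotheses are checked in
\S\ref{sec:proofs}. Some open questions are mentioned in \S\ref{sec:concl}.

\section{Mixing}\label{sec:mixing}

The letters $C,c$ denote positive constants which may change from line to
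line. Fix a Euclidean norm on $\g$ with $\|\ad v\|\le\|v\|$. It defines a
right-invariant metric on $G$ and a metric on $X$. Put $|g|=\dist(g,e)$, so
that $\dist(gx,g'x)\le\dist(g,g')=|gg'^{-1}|$. Left translation by $g$ is
$\|\Ad g\|$-Lipschitz, $|\exp v|\le\|v\|$, and by the Cartan decomposition
$$\log\|\Ad g\|\le|g|\le C(1+\log\|\Ad g\|).$$
For nilpotent $v$ the operators $\ad v$ and $\Ad(\exp v)$ are polynomials in
each other, so
\begin{equation}\label{eq:unip}
c\log(2+\|v\|)-C\le|\exp v|\le C\log(2+\|v\|).
\end{equation}

For a finite $S\subset G$ and $\varphi:X\to\R$, let $\|\varphi\|_S$ be the
least $a$ such that
$$|\varphi(x)|\le a,\qquad
|\varphi(x)-\varphi(y)|\le a\max_{g\in S}\dist(gx,gy)\qquad(x,y\in X).$$
By Lipschitz extension, $\varphi(x)=\Phi\big((gx)_{g\in S}\big)$ for a
function $\Phi$ on $X^S$ whose supremum norm and Lipschitz constant are at
most $\|\varphi\|_S$. If $b\in G$ and $S$ lies in the $R$-neighborhood of
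$S'$, then
\begin{equation}\label{eq:norms}
\|\varphi\circ b\|_{Sb}=\|\varphi\|_S,\qquad
\|\varphi\|_{S'}\le e^R\|\varphi\|_S.
\end{equation}

The first lemma is a form of exponential mixing of all orders. The grouping
of points in its proof follows an idea from \cite{BG1}.

\begin{lem}\label{lem:mix}
For each $k$ there are $C,c>0$ such that, whenever $S,S'\subset G$ have at
most $k$ elements,
$$|m_X(\varphi\varphi')-m_X(\varphi)m_X(\varphi')|
\le Ce^{-c\dist(S,S')}\|\varphi\|_S\|\varphi'\|_{S'}.$$
\end{lem}

\begin{proof}
The action on $X$ has a strong spectral gap \cite[pp.~284--285]{KS}. Hence by
\cite[Theorem 1.1]{BEG} there are $r$ and $\delta>0$ with the following
property. If $g_1,\dots,g_j$, $j\le2k$, are $R$-separated, and the smooth
functions $\phi_i$ are supported in the ball of radius $y$ about a fixed base
point, then
$$\Big|m_X\Big(\prod\phi_i\circ g_i\Big)-\prod m_X(\phi_i)\Big|
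\le Ce^{Cy-\delta R}\prod\|\phi_i\|_{C^r}.$$
The complement of this ball has measure at most $Ce^{-cy}$
\cite[\S5]{KM2}, and the injectivity radius on the ball is at least
$ce^{-Cy}$. Take a smooth partition of unity at scale $ce^{-Cy}$ in each
variable, with $y$ a small multiple of $R$. After decreasing $\delta$ we
obtain
\begin{equation}\label{eq:multi}
\Big|\int\Phi(g_1x,\dots,g_jx)\,dm_X-\int\Phi\,dm_X^{\otimes j}\Big|
\le Ce^{-\delta R}
\end{equation}
for all $1$-Lipschitz $\Phi$ with $|\Phi|\le1$.

Let $D=\dist(S,S')>0$, $\eta=\min(1/4,\delta/8)$ and $R_i=\eta^{2k-i}D$.
Start with $S\cup S'$. At stage $i=0,1,\dots$, if two of the remaining points
are less than $R_i$ apart, delete one of them; otherwise stop. We stop at some
$i<2k$ with an $R_i$-separated set $S''$, and every original point is within
$2\eta R_i<D$ of $S''$. Thus $S$ is within $2\eta R_i$ of $S\cap S''$, and
likewise for $S'$. By \eqref{eq:norms}, $\varphi$ and $\varphi'$ are
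represented by functions $\Phi,\Phi'$ of disjoint groups of coordinates of
$X^{S''}$, each at the cost of a factor $e^{2\eta R_i}$ in the norm. Apply
\eqref{eq:multi} to $\Phi$, $\Phi'$ and $\Phi\Phi'$. The covariance is at
most $Ce^{(4\eta-\delta)R_i}\|\varphi\|_S\|\varphi'\|_{S'}$, as required.
\end{proof}

The second lemma asks for regularity only along a subgroup. It follows from
the bound of \cite{CHH} for matrix coefficients of weight vectors of a
maximal compact subgroup, by expansion in Fourier series; see also
\cite[\S2.4]{KM1}.

\begin{lem}\label{lem:sl2}
Let $H\subset G$ be a connected subgroup locally isomorphic to $\SL_2(\R)$,
and $m'$ an $H$-invariant probability measure on $X$. Suppose that the matrix
coefficients of a dense set of vectors in $L^2_0(m')$ lie in $L^q(H)$ for
some $q<\infty$. Then there are $C,c>0$ such that
$$|m'((\varphi\circ b)\,\varphi')-m'(\varphi)m'(\varphi')|\le Ce^{-c|b|}
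\qquad(b\in H)$$
for all Borel functions $\varphi,\varphi'$ which are bounded by $1$ and
change by at most $|b'|$ under translation by any $b'\in H$.
\end{lem}

By Lemma~\ref{lem:mix} with $k=1$, the hypothesis holds for $m'=m_X$.

\section{A general theorem}\label{sec:general}

Suppose we are given:
\begin{itemize}
\item a probability measure $\nu$ on $X$;
\item finitely many nilpotent unit vectors $w_\theta\in\g$, $\theta\in\Theta$,
such that the groups $u_\theta(\zeta)=\exp(\zeta w_\theta)$ preserve $\nu$,
and numbers $\sigma_\theta\in[1,5/4]$;
\item a set $\cG\subset G$ and countably many rays $F_i^+\subset\cG$,
$i\in I$.
\end{itemize}
For $g\in G$ put
$$\ell_\theta(g)=\sigma_\theta^{-1}\log\|\Ad(g)w_\theta\|,\qquad
\ell(g)=\max_\theta\ell_\theta(g).$$
A {\sl configuration\/} of type $\theta$ and height $h$ is a nonempty finite
set $S\subset\cG$ with $\#S\le\#I+1$ such that $\ell_\theta(g)=\ell(g)=h$ for
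all $g\in S$. Write
$$\Av_{\theta,y}\varphi(x)=\int_0^1
\varphi\big(u_\theta(\xi e^{-\sigma_\theta y})x\big)\,d\xi.$$
We make three assumptions, in which $C,c$ do not depend on $i$ or $S$.

\begin{itemize}
\item[(A)] Either the $w_\theta$ commute, or
$\|\Ad g\|\le Ce^{5\ell(g)/4}$ for all $g\in\cG$.

\item[(B)] For each $i$ there are $\theta(i)\in\Theta$ and points
$g_i(h)\in F_i^+$, $h\ge0$, such that $\{g_i(h)\}$ is a configuration of type
$\theta(i)$ and height $h$, and
$$\dist\big(g_i(h),g_i(h')\big)\le C(1+|h-h'|).$$
As $h\to\infty$, the measures $g_i(h)\nu$ converge weakly to $m_X$, and
$h-\ell_\theta(g_i(h))\to\infty$ for every $\theta\ne\theta(i)$.

\item[(C)] For every configuration $S$ of type $\theta$ and height $h$, and
every $0\le R\le h$,
$$\|\Av_{\theta,h-R}\varphi-\nu(\varphi)\|_{L^2(\nu)}
\le Ce^{-cR}\|\varphi\|_S.$$
\end{itemize}

A {\sl test family\/} is a compact set $\cC$ of commuting elements of $\g$
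such that $\exp(tv)\in\cG$ for $t\ge0$, and $\ell(\exp tv)=t+O(\log t)$ as
$t\to\infty$, uniformly in $v\in\cC$. We call it {\sl independent\/} of a
finite set $J\subset I$ if
\begin{equation}\label{eq:indep}
\sup\,|\nu(\varphi\varphi')-\nu(\varphi)m_X(\varphi')|\longrightarrow0
\qquad(t\to\infty).
\end{equation}
Here the supremum is over $g=\exp(tv)$ with $v\in\cC$, and over functions
with $\|\varphi'\|_{\{g\}}\le1$ and $\|\varphi\|_S\le1$, where
$S=\{g_i(\ell(g)):i\in J\}$.

\begin{thm}\label{thm:general}
Assume {\rm(A)}, {\rm(B)} and {\rm(C)}. Let $Z\subset X$ be countable,
$O\subset X$ open with $\nu(O)>0$, and $\vre>0$. Then there are a probability
measure $\mu$ on $\supp\nu$ and finite sets $J_2,J_3,\ldots\subset I$ with
the following properties.
\begin{itemize}
\item[(a)] $\mu(O)>0$, and there is $C'$ such that
$\mu(B(x,r))\le C'r^{-\vre}\nu(B(x,2r))$ for all $x\in X$ and $0<r\le1$.
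\item[(b)] For $\mu$-a.e.\ $x$, each trajectory $F_i^+x$ is bounded and has
no $\omega$-limit point in $Z$.
\item[(c)] Let $L\ge2$, let $\cC$ be a test family independent of $J_L$, and
let $\|f\|_{\{e\}}\le1$, $m_X(f)=0$. Then for $\mu$-a.e.\ $x$,
$$\limsup_{T\to\infty}\ \sup_{v\in\cC}
\Big|\frac1T\int_0^Tf(\exp(tv)x)\,dt\Big|\le4\cdot2^{-L}.$$
\end{itemize}
\end{thm}

\section{Rare functions}\label{sec:rare}

In \S\S\ref{sec:rare}--\ref{sec:equi} we assume (A)--(C) and fix a large
number $p=e^\tau$. It will be subject to finitely many lower bounds, none of
which involves $L$. The constants $C,c$ do not depend on $p$ or $L$.

For $\xi\in[0,1]^\Theta$ and integers $1\le n\le t$ put
$$b_n(\xi)=\prod_\theta u_\theta(\xi_\theta p^{-\sigma_\theta n}),\qquad
P_n\varphi(x)=\int\varphi(b_n(\xi)x)\,d\xi,$$
the product being taken in a fixed order, and let $P_{n,t}=P_n\cdots P_{t-1}$
(the identity if $t=n$). Thus $P_{n,t}\varphi(x)$ is the mean of
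$\varphi(b_{t-1}(\xi_{t-1})\cdots b_n(\xi_n)x)$. An {\sl $n$-word\/} is a
finite product $b$, in any order, of elements $u_\theta(\zeta)$ with
$\zeta\ge0$, such that for each $\theta$ the sum $\zeta_\theta(b)$ of the
parameters of type $\theta$ is at most $2p^{-\sigma_\theta n}$. The products
$b_{t-1}\cdots b_n$ are $n$-words.

\begin{lem}\label{lem:words}
Let $g\in\cG$, $h=\ell(g)\ge0$, $n\tau\ge3h/4$, and let $b,b'$ be $n$-words.
Then, for a constant $C_0$,
\begin{align}
\dist(gb,g)&\le C_0\big(1+(h-n\tau)^+\big),\label{eq:word1}\\
\dist(gb,gb')&\le Ce^{-h/4}
+4\sum_{\theta:\ \zeta_\theta(b)\ne\zeta_\theta(b')}
e^{\sigma_\theta(\ell_\theta(g)-n\tau)}.\label{eq:word2}
\end{align}
\end{lem}

\begin{proof}
If $\rho=\sum\|v_j\|$ is bounded, then $\prod\exp v_j$ is within $C\rho^2$ of
$\exp\sum v_j$. So by (A), rearranging the factors of $b$ either does not
change it, or moves $gb$ by at most
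$C\|\Ad g\|p^{-2n}\le Ce^{-h/4}$. We may therefore assume that $b$ and $b'$
have one factor of each type, with the factors on which they agree standing
on the right, in the same order. Conjugation by $g$ turns the factor of type
$\theta$ into $\exp v$, where $v$ is nilpotent and
$\|v\|\le2e^{\sigma_\theta(\ell_\theta(g)-n\tau)}$. Now \eqref{eq:word1}
follows from \eqref{eq:unip}, and \eqref{eq:word2} follows from
$|\exp v|\le\|v\|$ and right-invariance.
\end{proof}

Let $\psi:X\to[0,1]$, and let $t,s$ be positive integers with $t\ge10s$. We
say that the triple $(\psi,t,s)$ is {\sl $\kappa$-rare\/}, with {\sl time\/}
$t$ and {\sl size\/} $s$, if for some configuration $S$ of height
$h\in[(t-s)\tau,(t+2s)\tau]$ one has
$$\nu(\psi)\le p^{-\kappa s},\qquad\|\psi\|_S\le p^{s/\kappa}.$$

\begin{lem}\label{lem:succ}
There is $\kappa_0\in(0,1/2]$, and for each $0<\kappa\le\kappa_0$ an integer
$M\ge2$, such that the following holds for all large $p$. If $(\psi,t,s)$ is
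$\kappa$-rare and $t\ge11Ms$, then there is a $\kappa$-rare triple
$(\psi',t-Ms,Ms)$, with the same configuration, such that
\begin{equation}\label{eq:succ}
\psi'(x)<1\quad\Longrightarrow\quad P_{t-Ms,t}\psi(x)<p^{-\kappa s/2}.
\end{equation}
\end{lem}

\begin{proof}
Put $s'=Ms$, $t'=t-s'$, $\bar\psi=P_{t',t}\psi$ and
$$\psi'=\min\big(1,(2p^{\kappa s/2}\bar\psi-1)^+\big).$$
Then \eqref{eq:succ} holds and $t'\ge10s'$. The number $R=h-t'\tau$ lies
between $(M-1)s\tau$ and $2s'\tau$. So the height is in the required range,
and Lemma~\ref{lem:words} applies with $n=t'$. By \eqref{eq:word1} and
\eqref{eq:norms}, $\|\bar\psi\|_S\le p^{3C_0s'+s/\kappa}$. Hence
$\|\psi'\|_S\le p^{s'/\kappa}$, provided $1/\kappa\ge3C_0+1$ and
$M\ge2+1/\kappa$.

Let $\theta$ be the type of $S$. In the word $b_{t-1}\cdots b_{t'}$ move the
factor of type $\theta$ of $b_{t'}$ to the far left. By \eqref{eq:word2},
$\bar\psi$ is uniformly within $Ce^{-h/4}\|\psi\|_S$ of an average of
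functions $(\Av_{\theta,t'\tau}\psi)\circ b$, where each $b$ preserves $\nu$.
Since $R\le h$, (C) gives
$$\|\bar\psi-\nu(\psi)\|_{L^2(\nu)}\le Cp^{s/\kappa-c_0(M-1)s},$$
with $c_0>0$ independent of $\kappa$ and $M$. Wherever $\psi'>0$ we have
$\bar\psi-\nu(\psi)\ge\frac14p^{-\kappa s/2}$. By Chebyshev's inequality,
$$\nu(\psi')\le Cp^{\kappa s+2s/\kappa-2c_0(M-1)s}.$$
This is at most $p^{-\kappa s'}$ if $\kappa\le c_0$ and $M$ is large in terms
of $\kappa$.
\end{proof}

We call the new triple the {\sl successor\/} of $(\psi,t,s)$. A triple with
$t<11Ms$ is called {\sl terminal}. It is essential that $M$ does not depend
on $p$.

An {\sl admissible process\/} is a random sequence
$x_{n+1}=b_n(\xi_n)x_n$, $n\ge1$, such that the law of $x_1$ is at most
$2\nu$, and the conditional law of $\xi_n\in[0,1]^\Theta$ given
$\cF_n=\sigma(x_1,\xi_1,\dots,\xi_{n-1})$ has density at most $2$. For such a
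process and $\varphi\ge0$,
\begin{equation}\label{eq:dom}
\E[\varphi(x_t)\mid\cF_n]\le2^{t-n}P_{n,t}\varphi(x_n),\qquad
\E\varphi(x_t)\le2^t\nu(\varphi).
\end{equation}
The limit $x_\infty=\lim x_n$ exists, and summing the displacements gives
\begin{equation}\label{eq:limit}
\dist(gx_n,gx_\infty)\le Ce^{\ell(g)-n\tau}
\qquad(g\in G,\ n\tau\ge\ell(g)).
\end{equation}
The second bound in \eqref{eq:dom} is useless for a rare function whose size
is much smaller than its time. The next lemma removes the factor $2^t$.

\begin{lem}\label{lem:nonconc}
Let $0<\kappa\le\kappa_0$, and let $p$ be large in terms of $\kappa$. For any
admissible process, any $\kappa$-rare triple $(\psi,t,s)$, any integer
$0\le q<t$ and any event $\cE\in\cF_{t-q}$,
$$\E[1_\cE\,\psi(x_t)]\le p^{-\kappa s/4}\,\PP(\cE)+e^{-q}.$$
\end{lem}

\begin{proof}
Let $(\psi_j,t_j,s_j)$, $j\ge0$, be the given triple and its iterated
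successors, ending with a terminal one. Put
$a_j=2^{11Ms_j}p^{-\kappa s_j/2}$. For large $p$ we have
$\sum_{i\ge j}a_i\le p^{-\kappa s_j/4}$. If the $j$th triple is not terminal
and $\cE'\in\cF_{t_{j+1}}$, split $\cE'$ according to whether
$\psi_{j+1}(x_{t_{j+1}})$ equals $1$. By \eqref{eq:succ} and \eqref{eq:dom},
\begin{equation}\label{eq:recur}
\E[1_{\cE'}\psi_j(x_{t_j})]\le a_j\PP(\cE')
+\E[1_{\cE'}\psi_{j+1}(x_{t_{j+1}})].
\end{equation}
For the terminal triple, $\E\psi_j(x_{t_j})\le2^{t_j}p^{-\kappa s_j}\le a_j$.
Taking $\cE'$ to be the whole space, we get
$\E\psi_j(x_{t_j})\le p^{-\kappa s_j/4}$ for all $j$.

Now apply \eqref{eq:recur} with $\cE'=\cE$, up to the first $j$ for which the
triple is terminal or $t_{j+1}<t-q$. This gives
$$\E[1_\cE\psi(x_t)]\le p^{-\kappa s/4}\PP(\cE)+p^{-\kappa s_j/4}.$$
Since $t-t_j\le2s_j$, in both cases $q\le13Ms_j$. So the last term is at most
$e^{-q}$ when $p$ is large.
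\end{proof}

\section{Bounded trajectories}\label{sec:bounded}

Here we construct $\mu$ and prove parts (a) and (b) of
Theorem~\ref{thm:general}. From now on $\kappa=\kappa_0$, and $M$ is the
corresponding integer.

\subsection{The functions to be avoided}
Fix $i\in I$ and write $F_i^+=\{g_t\}$. The map $t\mapsto g_t$ is a
quasi-isometric embedding. So by (B) there is $r_0$ such that every large $t$
is within $r_0$ of the parameter of a point $g_i(n\tau)$, where $n$ is an
integer tending to infinity with $t$. To each $z\in Z\cup\{\infty\}$ and each
large integer $s$ we attach a function $\phi:X\to[0,1]$ with
$$\|\phi\|_{\{e\}}\le p^{s/2},\qquad m_X(\phi)<p^{-s/2}.$$
For $z=\infty$ take $\phi=\min(1,\dist(\cdot,K))$, where $K$ is a large
compact set. For $z\in Z$ take
$$\phi=\min\big(1,(2-p^{s/2}\dist(\cdot,Z_0))^+\big),\qquad
Z_0=\{g_rz:|r|\le r_0\}.$$
Here the bound on $m_X(\phi)$ holds for large $s$ because $Z_0$ is a curve of
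finite length and $\dim G\ge3$.

For the countably many pairs $(i,z)$ choose the integers $s=s(i,z)$ to be
{\it distinct\/} powers of $M$. Since $g_i(h)\nu\to m_X$, the triple
\begin{equation}\label{eq:seeds}
\big(\phi\circ g_i((t-s)\tau),\,t,\,s\big)
\end{equation}
is $\kappa$-rare, with configuration $\{g_i((t-s)\tau)\}$, for all $t$ beyond
some $t(i,z)$. Let $\cR$ be the family of all these triples and all their
iterated successors. The triples coming from $(i,z)$ are said to have type
$\theta(i)$. Each pair $(i,z)$ contributes at most one triple of a given time
and size. So $\cR$ has at most $1+\log_Ms\le s$ members of size $s$ at any
given time. Put
$$J_L=\{i\in I:s(i,z)\le L\text{ for some }z\}.$$
This set is finite.

\subsection{The potential}
Say that $(\psi,t,s)\in\cR$ is {\sl active\/} at time $n\ge1$ if $n\le t$,
and either $n>t-Ms$ or the triple is terminal. In both cases
$t-n+1\le11Ms$, so at most $11Ms^2$ triples of size $s$ are active at any
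time. Let $\beta=4\,\#\Theta$ and
$\gamma_s=(2\beta)^{11Ms}p^{-\kappa s/2}$. For large $p$,
\begin{equation}\label{eq:gamma}
\sum_{s>y}11Ms^2\gamma_s\le p^{-\kappa\max(y,1)/4}
\qquad\text{for all }y\ge0.
\end{equation}
Define
$$V_{\theta,n}=\sum\beta^{t-n}P_{n,t}\psi,\qquad
\omega_n=\prod_\theta(1-V_{\theta,n})^+,$$
where the sum is over the triples of type $\theta$ which are active at time
$n$. By \eqref{eq:gamma}, $\nu(\omega_1)\ge1-p^{-\kappa/4}\ge1/2$.

\begin{lem}\label{lem:drift}
If $\omega_n(x)>0$, then $\psi(x)<1$ for every triple $(\psi,n,s)\in\cR$, and
$P_n\omega_{n+1}(x)\ge1/2$.
\end{lem}

\begin{proof}
The first claim holds because $\psi$ is a summand of some $V_{\theta,n}$. A
triple $(\psi,t,s)$ which is active at time $n+1$ but not at time $n$ is
nonterminal, and its successor has time $n$. By the first claim and
\eqref{eq:succ}, $P_{n,t}\psi(x)<p^{-\kappa s/2}$. Therefore
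$$P_nV_{\theta,n+1}(x)\le\frac1\beta\Big(V_{\theta,n}(x)
+\sum_ss\beta^{Ms}p^{-\kappa s/2}\Big)\le\frac2\beta.$$
It remains to use $\omega_{n+1}\ge1-\sum_\theta V_{\theta,n+1}$.
\end{proof}

Choose $x_1$ with law $\omega_1\nu/\nu(\omega_1)$. Given $\cF_n$, choose
$\xi_n$ with density
\begin{equation}\label{eq:kernel}
\pi_n(\xi)=\frac{\omega_{n+1}(b_n(\xi)x_n)}{P_n\omega_{n+1}(x_n)}.
\end{equation}
By Lemma~\ref{lem:drift} and induction, this defines an admissible process,
and almost surely $\omega_n(x_n)>0$ for all $n$. Let $\mu$ be the law of
$x_\infty$. It is carried by $\supp\nu$, which is closed and invariant under
the groups $u_\theta$.

\begin{proof}[Proof of Theorem \ref{thm:general}{\rm(a), (b)}]
By \eqref{eq:limit}, $\dist(x_n,x_\infty)\le Cp^{-n}$. Taking $n=1$ we see
that $\mu\to\nu$ weakly as $p\to\infty$, so $\mu(O)>0$ for large $p$. Taking
the least $n\ge1$ with $Cp^{-n}\le r$ and using \eqref{eq:dom}, we get
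$$\mu(B(x,r))\le2^n\nu(B(x,2r))\le C'r^{-\log2/\log p}\,\nu(B(x,2r)).$$
This proves (a).

Fix $(i,z)$ and let $s=s(i,z)$. Apply Lemma~\ref{lem:drift} to the triples
\eqref{eq:seeds}: almost surely $\phi(g_i(n\tau)x_{n+s})<1$ for all large
$n$. By \eqref{eq:limit}, the point $g_i(n\tau)x_\infty$ is within
$Cp^{-s}\le\frac12p^{-s/2}$ of $g_i(n\tau)x_{n+s}$. Hence it is within
distance $2$ of $K$ if $z=\infty$, and at distance at least
$\frac12p^{-s/2}$ from $Z_0$ if $z\in Z$. By the choice of $r_0$, the
trajectory $F_i^+x_\infty$ is bounded and does not have $z$ as an
$\omega$-limit point.
\end{proof}

We will also need to know that triples of large size seldom matter. Let
$V_n^{>L}$ be the part of $\sum_\theta V_{\theta,n}$ contributed by the
triples of size greater than $L$.

\begin{lem}\label{lem:tail}
For integers $0\le q<n$ and $\cE\in\cF_{n-q}$,
$$\E\big[1_\cE\,P_nV_{n+1}^{>L}(x_n)\big]
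\le p^{-\kappa L/4}\,\PP(\cE)+e^{-q}.$$
\end{lem}

\begin{proof}
A triple active at time $n+1$ contributes
$U=\beta^{t-n-1}P_{n,t}\psi(x_n)$. If it is terminal, then $\E U\le\gamma_s$
by \eqref{eq:dom}. If it is not, then Lemma~\ref{lem:drift} and
\eqref{eq:succ} give $P_{t-Ms,t}\psi(x_{t-Ms})<p^{-\kappa s/2}$, so that
$\E[U\mid\cF_{t-Ms}]\le\gamma_s$. If $11Ms\le q$, the triple is nonterminal
and $t-Ms>n-q$, whence $\E[1_\cE U]\le\gamma_s\PP(\cE)$. By \eqref{eq:gamma},
the remaining triples contribute at most $p^{-\kappa q/(44M)}\le e^{-q}$ in
total.
\end{proof}

\section{Equidistribution: proof of Theorem \ref{thm:general}(c)}
\label{sec:equi}

Fix $L$, $\cC$ and $f$ as in part (c). The main step is the following
estimate.

\begin{prop}\label{prop:main}
Let $g=\exp(tv)$ with $v\in\cC$, and $n=\lfloor\ell(g)/\tau\rfloor$. If $t$
is large enough, uniformly in $v$, then for all integers $0\le q<n-L$ and all
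$\cE\in\cF_{n-L-q}$,
$$\big|\E[1_\cE\,f(gx_\infty)]\big|\le2^{-L}\,\PP(\cE)+C^Le^{-q}.$$
\end{prop}

\begin{proof}
Put $h=\ell(g)$. Below, $o(1)$ denotes a quantity which tends to $0$ as
$t\to\infty$ with $p$ and $L$ fixed, uniformly in all other variables. We
study the choices $\bxi=(\xi_l)_{n-L\le l<n+L}$, given $x=x_{n-L}$. Write
$\bxi_\theta$ for the sequence of their $\theta$-coordinates, and put
$$\zeta_{\theta,l}=\sum_{n-L\le j<l}\xi_{j,\theta}\,p^{-\sigma_\theta j},
\qquad\zeta_\theta=\zeta_{\theta,n+L}.$$

\smallskip\noindent{\bf Step 1. The law of $\bxi$ is close to a product over
$\theta$.}
For $n-L<l\le n+L$, let $\widetilde V_{\theta,l}$ be the part of
$V_{\theta,l}$ contributed by the triples of size at most $L$. When $t$ is
large these triples are nonterminal, and there are at most $ML^3$ of them.
Their configurations are of the form $\{g_i(h')\}$, with
\begin{equation}\label{eq:relevant}
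i\in J_L,\qquad\theta(i)=\theta,\qquad|h'-h|\le(M+4)L\tau.
\end{equation}
For $n-L\le l<n+L$ and $y\in[0,1]$ put
$$a_{\theta,l}(y)=\Big(1-\widetilde V_{\theta,l+1}
\big(u_\theta(\zeta_{\theta,l}+yp^{-\sigma_\theta l})x\big)\Big)^+.$$
This function depends only on $x$ and on the earlier terms of $\bxi_\theta$.

Since $J_L$ is finite, (B) shows that
$\ell_{\theta'}(g_i(h'))-n\tau\to-\infty$ for $\theta'\ne\theta$, uniformly
under \eqref{eq:relevant}. So by \eqref{eq:word2}, deleting from an
$(n-L)$-word $b$ any factors of types other than $\theta$ moves $g_i(h')b$ by
$o(1)$. It follows that
$$\eta_l:=\int\Big|\omega_{l+1}(b_l(\xi)x_l)
-\prod_\theta a_{\theta,l}(\xi_\theta)\Big|\,d\xi
\le P_lV_{l+1}^{>L}(x_l)+o(1).$$
Define sub-probability densities
$$\pi_{\theta,l}=\frac{a_{\theta,l}}{\max(1/4,\int a_{\theta,l})},\qquad
W_\theta(\bxi_\theta,x)=\prod_{l=n-L}^{n+L-1}\pi_{\theta,l}(\xi_{l,\theta}).$$
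Then $0\le W_\theta\le16^L$ and $\int W_\theta\,d\bxi_\theta\le1$.

We claim that the $L^1$-distance between $\prod_\theta\pi_{\theta,l}$ and the
density $\pi_l$ of \eqref{eq:kernel} is at most $8\eta_l$. This is trivial if
$\eta_l>1/4$. Otherwise Lemma~\ref{lem:drift} gives
$\prod_\theta\int a_{\theta,l}\ge1/4$, so each of these integrals is at least
$1/4$. The two densities are then the normalizations of two functions at
$L^1$-distance $\eta_l$, one of which has integral at least $1/2$, and the
claim follows. Replace the densities one at a time, starting from the last.
We find that the conditional density of $\bxi$ given $\cF_{n-L}$ is within
\begin{equation}\label{eq:tv}
\Delta=8\sum_{l=n-L}^{n+L-1}
\E\big[P_lV_{l+1}^{>L}(x_l)\mid\cF_{n-L}\big]+o(1)
\end{equation}
of $\prod_\theta W_\theta(\bxi_\theta,x)$ in $L^1$.

\smallskip\noindent{\bf Step 2. Reduction to one type.}
From now on $\theta$ is a type with $\ell_\theta(g)=h$; it need not be
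unique. Let $\bxi'=(\bxi_{\theta'})_{\theta'\ne\theta}$ and
$b'=\prod_{\theta'\ne\theta}u_{\theta'}(\zeta_{\theta'})$. By
\eqref{eq:limit} and \eqref{eq:word2},
$$|f(gx_\infty)-f(gu_\theta(\zeta_\theta)b'x)|\le Cp^{1-L}+o(1).$$
For every $x\in X$ put
\begin{align*}
Q(\bxi',x)&=\int W_\theta(\bxi_\theta,x)\,
f(gu_\theta(\zeta_\theta)b'x)\,d\bxi_\theta,\\
\psi(x)&=\int|Q(\bxi',x)|\,d\bxi'.
\end{align*}
Then $0\le\psi\le1$, and by Step 1
\begin{equation}\label{eq:cond}
\big|\E[f(gx_\infty)\mid\cF_{n-L}]\big|
\le16^{L\#\Theta}\psi(x_{n-L})+\Delta+Cp^{1-L}+o(1).
\end{equation}

\smallskip\noindent{\bf Step 3. The triple $(\psi,n-L,L)$ is rare.}
Let $S_0=\{g_i(h):i\in J_L,\ \theta(i)=\theta\}$. Then $S=S_0\cup\{g\}$ is a
configuration of type $\theta$ and height $h$.

If $b$ is an $(n-L)$-word and \eqref{eq:relevant} holds, then by
\eqref{eq:word1} and (B), $g_i(h')b$ is within $CML\tau$ of $S_0$, and $gb$
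is within $CL\tau$ of $g$. The function $\widetilde V_{\theta,l}$ has at most
$ML^3$ terms, with coefficients at most $\beta^{ML}$. Each term is an average
of translates of a function of norm at most $p^{L/\kappa}$ with respect to
its configuration. Also, $W_\theta$ is a product of $2L$ factors bounded by
$4$. So \eqref{eq:norms} shows that
\begin{equation}\label{eq:complexity}
\|W_\theta(\bxi_\theta,\cdot)\|_{S_0},\quad
\|f\circ gu_\theta(\zeta_\theta)b'\|_{\{g\}},\quad
\|\psi\|_S\ \le\ p^{C_1L},
\end{equation}
where $C_1$ depends on neither $p$ nor $L$.

To bound $\nu(\psi)$, fix $\bxi'$ and expand $Q^2$ as a double integral over
$\bxi_\theta$ and a second copy $\bar\bxi_\theta$, with corresponding sum
$\bar\zeta_\theta$. The integrand is $\varphi\varphi'$, where
$$\varphi=W_\theta(\bxi_\theta,\cdot)\,W_\theta(\bar\bxi_\theta,\cdot),\quad
\varphi'=\big(f\circ gu_\theta(\zeta_\theta)b'\big)
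\big(f\circ gu_\theta(\bar\zeta_\theta)b'\big).$$
By \eqref{eq:complexity} and \eqref{eq:indep},
$|\nu(\varphi\varphi')|\le16^{2L}|m_X(\varphi')|+o(1)$. By
Lemma~\ref{lem:mix} with $k=1$, and by \eqref{eq:unip},
$$|m_X(\varphi')|\le
C\big(1+e^{\sigma_\theta h}|\zeta_\theta-\bar\zeta_\theta|\big)^{-c_1}$$
for some $c_1\in(0,1/2]$. As the first term of $\bxi_\theta$ runs over
$[0,1]$, the number $e^{\sigma_\theta h}\zeta_\theta$ runs over an interval
of length at least $p^L$. So the mean of the right-hand side is at most
$Cp^{-c_1L}$. Consequently, for large $p$ and $t$,
$$\nu(\psi)^2\le C16^{2L}p^{-c_1L}+o(1)\le p^{-c_1L/2}.$$
Thus $(\psi,n-L,L)$ is $\kappa'$-rare, where
$\kappa'=\min(\kappa_0,c_1/4,1/C_1)$ depends on neither $p$ nor $L$.

\smallskip
To finish, integrate \eqref{eq:cond} over $\cE$. Use Lemma~\ref{lem:nonconc}
with $\kappa'$ for the first term, and Lemma~\ref{lem:tail} for
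\eqref{eq:tv}. The result is at most
$$\Big(16^{L\#\Theta}p^{-\kappa'L/4}+16Lp^{-\kappa L/4}+Cp^{1-L}+o(1)\Big)
\PP(\cE)+C^Le^{-q}.$$
If $p$ is large, the first three terms in parentheses add up to at most
$2^{-L-1}$ for every $L\ge2$.
\end{proof}

The passage to individual trajectories is a standard martingale argument.
For a similar use of Azuma's inequality with random unipotent displacements,
see \cite{KiM}.

\begin{proof}[Proof of Theorem \ref{thm:general}{\rm(c)}]
Let $N$ be large, $q=\lfloor\sqrt N\rfloor$ and $v\in\cC$. For
$N^{3/4}\le j<N$ put
$$U_j=\frac1\tau\int_{j\tau}^{(j+1)\tau}f(\exp(tv)x_\infty)\,dt,$$
and define $U_j'$ in the same way with $x_{j+q}$ in place of $x_\infty$. In
this range $\ell(\exp tv)/\tau=j+O(\log N)$. So by \eqref{eq:limit},
$U_j-U_j'\to0$ uniformly as $N\to\infty$.

Apply Proposition~\ref{prop:main}, with $\lfloor q/2\rfloor$ in place of $q$,
to each of the two events $\{\pm\E[U_j\mid\cF_{j-q}]>2\cdot2^{-L}\}$, and
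integrate in $t$. It follows that these events have probability at most
$C^Le^{-q/2}$. Next, as $j$ runs over a residue class modulo $2q$, the
variables $U_j'-\E[U_j'\mid\cF_{j-q}]$ are martingale differences bounded by
$2$. Apply Azuma's inequality in each class. Since the initial $N^{3/4}$
intervals are negligible, we conclude that for some $\delta>0$ and all large
$N$, uniformly in $v\in\cC$,
$$\PP\Big(\Big|\frac1{N\tau}\int_0^{N\tau}f(\exp(tv)x_\infty)\,dt\Big|
>4\cdot2^{-L}\Big)\le e^{-\delta\sqrt N}.$$
The elements of $\cC$ commute, so the average is $N\tau$-Lipschitz in $v$.
An $N^{-2}$-net in $\cC$ can be chosen with polynomially many points. The
Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:A}--\ref{thm:C}}\label{sec:proofs}

We first explain how Theorem~\ref{thm:general} will be used. In each
application $\nu$ is a smooth measure on a closed submanifold $X'\subset X$,
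and the hypotheses (A)--(C) hold. Call $v\in\g$ {\sl free\/} if for each
finite $J\subset I$ it lies in a test family independent of $J$, taken from a
countable list of test families fixed in advance.

Apply (c) to all $L$, to all families in the list which are independent of
$J_L$, and to a countable uniformly dense set of Lipschitz functions in
$C_c(X)$, centered and normalized. We see that for $\mu$-a.e.\ $x$ the
trajectories of $x$ in all free directions are equidistributed. By (a),
\begin{equation}\label{eq:frostman}
\mu(B(x,r))\le C''r^{\dim X'-\vre}.
\end{equation}
If $X'=X$ and $\vre<1$, then $\mu$ vanishes on smooth curves, so almost
surely no $F_i^+x$ passes through $Z$. Together with (b), this gives
$x\in E(F_i^+,Z)$. Finally, by \eqref{eq:frostman} and the mass distribution
principle, a set of full $\mu$-measure has dimension at least
$\dim X'-\vre$ in $O$. As $O$ and $\vre$ are arbitrary, we obtain thickness
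in $X'$.

So in each case it remains to check (A)--(C), and to check that the
directions which are to be equidistributed are free.

\subsection{Rays in a torus}\label{sub:torus}
To prove Theorem~\ref{thm:A}, take $\nu=m_X$, $\cG=\exp\fa$ where $\fa$ is
the Lie algebra of $A$, and $\{F_i^+\}=\cD$. Let $\Theta$ be the set of all
restricted roots, and $w_\theta$ a unit vector in the root space
$\g_\theta$. Then $\ell_\theta(\exp v)=\theta(v)/\sigma_\theta$, and (A)
holds.

Choose $(\sigma_\theta)$ outside a countable union of hyperplanes, so that on
each ray of $\cD$ the maximum of the $\ell_\theta$ is attained by only one
root. The set $\Sigma=\{v\in\fa:\ell(\exp v)=1\}$ is compact and parametrizes
the rays in $A$. Let $v_i\in\Sigma$ correspond to $F_i^+$. Then (B) holds
with $g_i(h)=\exp(hv_i)$. By Lemma~\ref{lem:mix}, a compact subset of
$\Sigma\smallsetminus\{v_i:i\in J\}$ is a test family independent of $J$.
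Exhausting these sets by compact ones, we see that every
$v\in\Sigma\smallsetminus\{v_i:i\in I\}$ is free.

We turn to (C). There is an $\mathfrak{sl}_2$-triple containing $w_\theta$
whose semisimple element $v_\theta$ lies in $\fa$, with $\theta(v_\theta)=2$,
and whose third element lies in $\g_{-\theta}$ \cite[Proposition 6.52]{Kn}.
Let $H_\theta$ be the corresponding connected subgroup. Let $S$ be a
configuration of type $\theta$ and height $h$, let $\|\varphi\|_S\le1$, and
put
\begin{equation}\label{eq:factor}
a=\exp(\sigma_\theta hv_\theta/2)\in H_\theta,\qquad
\varphi_1=\varphi\circ a^{-1}.
\end{equation}
For each $g\in S$ the element $ga^{-1}$ centralizes $H_\theta$. Hence for
$b\in H_\theta$,
$$|\varphi_1(bx)-\varphi_1(x)|
\le\max_{g\in S}\dist(b\,ga^{-1}x,\,ga^{-1}x)\le|b|,$$
{\it whatever the cardinality of $S$}. Since
$au_\theta(\zeta)a^{-1}=u_\theta(e^{\sigma_\theta h}\zeta)$,
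Lemma~\ref{lem:sl2} and \eqref{eq:unip} give, for $m'=m_X$,
\begin{equation}\label{eq:var}
\begin{split}
\|\Av_{\theta,h-R}\varphi-m'(\varphi)\|^2_{L^2(m')}
&\le C\int_0^1\!\!\int_0^1
\big(1+e^R|\xi-\xi'|\big)^{-c}\,d\xi\,d\xi'\\
&\le Ce^{-cR}.
\end{split}
\end{equation}
This is (C), and Theorem~\ref{thm:A} is proved.\qed

\subsection{Matrices}\label{sub:matrices}
To prove Theorem~\ref{thm:B}, take $G=\SL_d(\R)$, $\Gamma=\SL_d(\Z)$ and
$U=\{u_Y\}$. Let $\nu$ be the $U$-invariant probability measure on the torus
$X'=U\Z^d$. Let $\cG$ be the union of all the rays \eqref{eq:weights}, and
let the $F_i^+$ be those with weights in $\cD$. Write $E_{j,k}$ for the
matrix units. Let $\Theta$ be the set of pairs $\theta=(j,k)$ with $j\le m$,
$k\le n$, and let $w_\theta$ be the unit positive multiple of $E_{j,m+k}$.
These vectors commute, so (A) holds, and
$$\ell_\theta\big(g_t^{(\vr,\vs)}\big)=(r_j+s_k)t/\sigma_\theta.$$
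Choose the $\sigma_\theta$ generically as before, but inside
$[1,1+\vre_0]$, where $\vre_0\in(0,1/4]$ depends only on $d$ and is specified
below.

We use the following theorem of Bj\"orklund and Gorodnik \cite{BG2}. Let
$g^{(1)},\dots,g^{(q)}\in\cG$. As the absolute values of all diagonal entries
of all the $\log g^{(l)}$, and the mutual distances of the $g^{(l)}$, tend to
infinity, the image of $\nu$ under $x\mapsto(g^{(1)}x,\dots,g^{(q)}x)$
converges weakly to $m_X^{\otimes q}$. Weak convergence of probability
measures is uniform on functions with bounded supremum and Lipschitz norms.
Parametrize the rays by height, as in \S\ref{sub:torus}; their generators
form a bounded set. Then the case $q=1$ gives (B). The general case shows
that a compact set of weights is independent of any finite subset of $\cD$
which it avoids. So all weights outside $\cD$ are free.

It remains to prove (C). The group $H_\theta\cong\SL_2(\R)$, which acts on
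the coordinates $j$ and $m+k$, does not preserve $\nu$. We therefore compare
$\nu$ with a measure which it does preserve.

\smallskip\noindent{\bf An intermediate homogeneous space.}
The group generated by $U$ and $H_\theta$ is $G_\theta=H_\theta\ltimes N$.
Here $N$ is the unipotent group generated by the $d-2$ abelian subgroups $N'$
with Lie algebras
\begin{align*}
&\langle E_{j',j},\,E_{j',m+k}\rangle&&(j'\le m,\ j'\ne j),\\
&\langle E_{j,m+k'},\,E_{m+k,m+k'}\rangle&&(k'\le n,\ k'\ne k).
\end{align*}
The orbit $G_\theta\Z^d$ is closed and carries an invariant probability
measure $m_\theta$.

The representation of $H_\theta$ on $L^2_0(m_\theta)$ is tempered. Indeed,
$H_\theta N'\cong\SL_2(\R)\ltimes\R^2$ for each $N'$, so the orthogonal
complement of the $N'$-invariant functions is tempered for $H_\theta$
\cite[Chapter V, \S3.3]{HT}. The closed span of these complements is the
complement of the $N$-invariant functions. The $N$-invariant functions of
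mean zero form $L^2_0(\SL_2(\R)/\SL_2(\Z))$, which is classically known to be
tempered. So Lemma~\ref{lem:sl2} applies to $m_\theta$, and \eqref{eq:var}
holds with $m'=m_\theta$.

\smallskip\noindent{\bf Comparison with $\nu$.}
We claim that for every configuration $S$ of type $\theta$ and height $h$,
\begin{equation}\label{eq:thicken}
|\nu(\varphi)-m_\theta(\varphi)|\le Ce^{-\vre_0h}\|\varphi\|_S.
\end{equation}
We use the thickening argument of \cite{KM1}. The Lie algebra of $G_\theta$
is the direct sum of that of $U$ and the $d$-dimensional space $\mathfrak q$
spanned by $v_\theta$, $E_{m+k,j}$, the $E_{j',j}$ and the $E_{m+k,m+k'}$. If
$g=g_t^{(\vr,\vs)}\in S$, then
$$(r_{j'}-r_j)t=(r_{j'}+s_k)t-(r_j+s_k)t\le(1+\vre_0)h-h=\vre_0h,$$
and similarly $(s_{k'}-s_k)t\le\vre_0h$. Hence the norm of $\Ad g$ on
$\mathfrak q$ is at most $Ce^{\vre_0h}$.

We may assume that $h$ is large and $\|\varphi\|_S\le1$. Put
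$\rho=e^{-2\vre_0h}$. Let $x$ have law $\nu$, and let $v$ be independent of
$x$, with law given by a fixed smooth bump function rescaled to the
$\rho$-ball in $\mathfrak q$. Then $\exp(v)x$ has a density $\chi$ with
respect to $m_\theta$, and $\chi$ and its first derivatives are
$O(\rho^{-d-1})$. On the one hand,
$$|m_\theta(\chi\varphi)-\nu(\varphi)|\le Ce^{\vre_0h}\rho=Ce^{-\vre_0h}.$$
On the other hand $\varphi=\varphi_1\circ a$ as in \eqref{eq:factor}, so
Lemma~\ref{lem:sl2} gives
$$|m_\theta(\chi\varphi)-m_\theta(\varphi)|\le C\rho^{-d-1}e^{-c_2h},$$
where $c_2>0$ depends only on $d$. Taking $\vre_0=\min(1/4,c_2/(2d+3))$
proves \eqref{eq:thicken}.

\smallskip\noindent{\bf Verification of (C).}
Let $\|\varphi\|_S\le1$. By \eqref{eq:unip} and \eqref{eq:norms}, the
function $(\Av_{\theta,h-R}\varphi-m_\theta(\varphi))^2$ has
$\|\cdot\|_S$-norm at most $Ce^{CR}$. Apply \eqref{eq:thicken} to it and use
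\eqref{eq:var}. The variance of $\Av_{\theta,h-R}\varphi$ with respect to
$\nu$ is thus at most $Ce^{-cR}+Ce^{CR-\vre_0h}$. This proves (C) for
$R\le\vre_1h$, with some $\vre_1>0$.

Now let $\vre_1h<R\le h$; we may assume that $\vre_1h\ge1$. Choose
$R'\in[\vre_1h-1,\vre_1h]$ so that $e^{\sigma_\theta(R-R')}$ is an integer.
Then $\Av_{\theta,h-R}\varphi$ is an average of $U$-translates of
$\Av_{\theta,h-R'}\varphi$, so its variance is no larger. Since
$R'\ge\vre_1R-1$, (C) follows. Theorem~\ref{thm:B} is proved.\qed

\subsection{Noncommuting rays}\label{sub:noncomm}
To prove Theorem~\ref{thm:C}, take $\nu=m_X$, $\cG=G$ and
$I=\{1,\dots,k\}$. We use a single vector $w$, with $\sigma=1$, and write
$u(\zeta)=\exp(\zeta w)$.

For each ray, the vectors of $\g$ which do not grow exponentially under it
form a proper subspace. Consider the adjoint orbit of a nilpotent element
having a nonzero component in every simple factor. It is a connected analytic
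manifold which spans $\g$, so it is not covered by countably many proper
subspaces. We can therefore choose a nilpotent unit vector $w$ which grows
exponentially under all the $F_i^+$ and all the rays in $\cD'$. By the Jordan
decomposition, after a linear change of parameter each of these rays
satisfies
$$\ell(g_t)=t+j\log(1+t)+O(1)$$
for some $j\ge0$. Let $g_i(h)$ be the first point of $F_i^+$ of height $h$.
Then (A) and (B) hold.

Let $\{g_t\}\in\cD'$. We claim that $\dist(g_t,F_i^+)\to\infty$. Let
$\hat g_t$ and $\hat g_s'$ be the adjoint images of the two rays with their
elliptic parts removed. Their entries are polynomials in the parameter and in
real exponentials of it. So $t\mapsto\inf_{s\ge0}\|\hat g_t\hat g'_{-s}\|$ is
definable in the real exponential field, and by \cite{Wi} it has a finite or
infinite limit. A finite limit would place $\{g_t\}$ in a bounded
neighborhood of $F_i^+$, so the claim follows. By Lemma~\ref{lem:mix}, the
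generator of $\{g_t\}$ forms a one-element test family independent of every
$J\subset I$. Hence it is free.

Finally we check (C). A configuration $S$ now has at most $k+1$ elements.
Fix $g,g'\in S$ and $\xi'\in[0,1]$, and consider the set of $\xi\in[0,1]$
such that
$$\dist\big(gu(\xi e^{R-h}),\,g'u(\xi'e^{R-h})\big)\le c_3R.$$
For any two of its points $\xi_1,\xi_2$, the vector
$v=(\xi_1-\xi_2)e^{R-h}\Ad(g)w$ has norm $|\xi_1-\xi_2|e^R$ and satisfies
$|\exp v|\le2c_3R$. By \eqref{eq:unip}, for small $c_3$ the set has diameter
at most $Ce^{-R/2}$. So the sets $Su(\xi e^{R-h})$ and $Su(\xi'e^{R-h})$ are
at least $c_3R$ apart, except for a set of pairs $(\xi,\xi')$ of measure at
most $Ce^{-R/2}$. Write the variance in (C) as a double integral of
covariances, and apply Lemma~\ref{lem:mix} and \eqref{eq:norms}. This gives
(C), and Theorem~\ref{thm:C} is proved.\qed

\section{Concluding remarks}\label{sec:concl}

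Some restriction on $\cD$ is needed in Theorem~\ref{thm:B}. Suppose that
$m+n\ge3$ and that $Y$ is badly approximable for an open set of weights. By
Baire's theorem, the orbit of $u_Y\Z^d$ under an open cone of diagonal
matrices is bounded. Einsiedler, Katok and Lindenstrauss \cite[\S10]{EKL}
showed that such $Y$ form a set of Hausdorff dimension zero. It would be
interesting to know whether any uncountable set of weights can occur as $\cD$
for a set of matrices of positive dimension.

In Theorem~\ref{thm:C}, finiteness of the family $\{F_i^+\}$ was used to make
the constants in (B) and (C) uniform, and it is (C) that presents the real
difficulty. We expect the theorem to hold for countable families. For rays in
general position, however, there is no common copy of $\SL_2$ to play the
role of $H_\theta$, and we do not have a substitute.

\end{document}
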